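\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}

\title[An elementary proof of generic crystallographic phase retrieval]
{An elementary proof of the generic crystallographic phase retrieval theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edidin and Suresh proved that, in a generic basis for $\R^N$, the power
spectrum determines every $M$-sparse signal up to sign when $N\geq 4M-2$, and
the generic $M$-sparse signal when $N\geq 2M$. We give a short, self-contained
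proof with the same bounds which uses only linear algebra. The bases for which
recovery fails are written down by explicit rational formulas with too few
parameters, and a count of monomials places them in a hypersurface. The same
argument proves the companion theorem for signals in $\C^N$.
\end{abstract}

\maketitle

\section{Introduction}

The power spectrum of a signal $u\in\R^N$ is the vector $|Fu|^2$, where $F$ is
the discrete Fourier transform matrix and absolute values are taken entry by
entry. X-ray crystallography leads to the question of whether a sparse signal
is determined by its power spectrum. For sparsity in the standard basis the
expected answer is the subject of conjectures of Bendory and Edidin \cite{BE}.
For sparsity in a \emph{generic} basis the question was answered by Edidin and
Suresh \cite{ES} using algebraic geometry.

The aim of this note is to prove their theorem by elementary means. The idea is
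to solve for the basis. Suppose that two sparse signals have the same power
spectrum. If we name the phase by which they differ at each frequency, we get
one \emph{linear} equation for each row of the Fourier transform of the basis
matrix, and we can solve it for one entry of that row. A phase has one real
parameter fewer than an entry, so each independent frequency saves one
parameter. Once the savings exceed the number of parameters in the two signals,
the basis must satisfy a polynomial equation.

\subsection{Statement of the main result}
Let $\K$ be $\R$ or $\C$ and let $1\leq M\leq N$. We identify an ordered basis
of $\K^N$ with the invertible matrix $A$ having the basis vectors as columns.
The letters $S,T$ always denote $M$-element subsets of $\{1,\dots,N\}$, and
$\K^S\subset\K^N$ is the space of vectors vanishing outside $S$. The
\emph{$M$-sparse} signals are the vectors $Ax$ with $x\in\K^S$ for some $S$.
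Such a signal $u$ is \emph{recoverable} if every $M$-sparse signal with the
same power spectrum, whatever its support, equals $\omega u$ for some
$\omega\in\K$ with $|\omega|=1$.

A property holds for the \emph{generic} point of a finite-dimensional real
vector space if it holds outside the zero set of some non-zero real polynomial,
that is, on a non-empty Zariski open set. A generic basis is a generic
invertible matrix.

\begin{theorem}[{\cite[Theorem 1.1]{ES}}]\label{thm.real}
A generic basis $A$ of $\R^N$ has the following properties.
\begin{itemize}
\item[(i)] All $M$-sparse signals are recoverable, provided that $M<N/4+1$ for
even $N$, or $M<(N+3)/4$ for odd $N$.
\item[(ii)] For every $S$ and generic $x\in\R^S$ the signal $Ax$ is
recoverable, provided that $M<\lfloor N/2\rfloor+1$.
\end{itemize}
\end{theorem}

\subsection{Comparison with earlier proofs}
The proof in \cite{ES} rewrites the power spectrum as a second moment for the
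dihedral group, passes to pairs of overlapping frames, and lifts signals to
symmetric matrices. It then computes the dimensions of complex incidence
varieties by means of flatness and the theorem on generic fibers, extending the
method of \cite{CEHV}.

The simplest earlier argument that we know is due to Bendory, Dym, Edidin and
Suresh \cite{BDES1}, and applies to any semi-algebraic prior; see also
\cite{BDES2}. As stated it gives part (ii), and part (i) for $N\geq 4M$ instead
of $N\geq 4M-2$. Following Dym and Gortler \cite{DG}, it rests on the dimension
theory of images and fibers of semi-algebraic maps. For generic signals it also
uses decomposition into Nash manifolds and the semi-algebraic Sard theorem.

The numerical count in our proof is the one behind all of these arguments:
different frequencies constrain different variables, so each costs one
dimension. Our contribution is to realize this count by an explicit formula,
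\eqref{eq.solve} below. This removes the need for dimension theory, whether
algebraic or semi-algebraic. Both parts of the theorem follow from the one
formula, and the way in which two supports overlap plays no role.

\subsection{Complex signals and frame phase retrieval}
Our argument also yields the complex theorem of \cite{ES}. As in the proof
given there, genericity refers to polynomials in the real and imaginary parts
of the coordinates.

\begin{theorem}[\cite{ES}]\label{thm.complex}
A generic basis $A$ of $\C^N$ has the following properties.
\begin{itemize}
\item[(i)] All $M$-sparse signals are recoverable, provided that $M<(N+3)/4$.
\item[(ii)] For every $S$ and generic $x\in\C^S$ the signal $Ax$ is
recoverable, provided that $M<(N+1)/2$.
\end{itemize}
\end{theorem}

Part (i) is equivalent to a theorem on frames of Wang and Xu
\cite[Theorem 2.2]{WX}; see also \cite{AT}. We borrow two devices from the
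literature on frames. Unknown phases appear as auxiliary variables in the work
of Balan, Casazza and Edidin \cite{BCE}, and the resulting linear equations are
used to characterize the failure of phase retrieval in \cite{WX,LS}. Our
normalization of a pair of signals by scale and phase is the one used in
\cite{WX}.

\section{Background on rational maps}

All dimensions in this note are real dimensions. Let $W$ be a
finite-dimensional real vector space. A \emph{rational map} from $\R^m$ to $W$
is a quotient $p/q$, where $p\colon\R^m\to W$ is a polynomial map and $q$ is a
non-zero real polynomial. It is defined at the points where $q\neq0$. We say
that $E\subset W$ is \emph{covered by $m$ parameters} if it lies in the union
of the images of finitely many rational maps from $\R^m$. This property is
preserved by finite unions and by linear projections.

We need a single fact. It is the classical statement that more than $m$
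rational functions of $m$ variables are algebraically dependent (see
\cite{Perron} for polynomials), and we include the standard proof.

\begin{lemma}\label{lem.dependence}
If $E\subset W$ is covered by $m<\dim W$ parameters, then some non-zero
polynomial on $W$ vanishes on $E$.
\end{lemma}

\begin{proof}
A product of non-zero polynomials is non-zero, so we may assume that $E$ is the
image of a single map $f=(p_1/q,\dots,p_n/q)$ to $W=\R^n$. Let $d$ bound the
degrees of $q,p_1,\dots,p_n$. For a positive integer $D$, the $(D+1)^n$
expressions
\[
q^{nD}f_1^{\alpha_1}\cdots f_n^{\alpha_n},\qquad \alpha\in\{0,\dots,D\}^n,
\]
are polynomials of degree at most $ndD$ in $m$ variables. They therefore lie in
a vector space of dimension at most $(ndD+1)^m$. Since $m<n$, for large $D$
they satisfy a linear relation with coefficients $c_\alpha$ not all zero. The
polynomial $\sum_\alpha c_\alpha w_1^{\alpha_1}\cdots w_n^{\alpha_n}$ vanishes
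on $E$.
\end{proof}

\section{Reduction to one linear equation per frequency}

\subsection{Fourier coordinates}
For $A\in\K^{N\times N}$ let $a_0,\dots,a_{N-1}$ be the rows of $FA$. The
$k$-th Fourier coefficient of $Ax$ is then
$a_k\cdot x=\sum_\ell a_{k,\ell}x_\ell$. We record the number $R$ of
independent frequencies and the field $\K_k$ in which each coefficient lies.
\begin{itemize}
\item If $\K=\C$, put $R=N$ and $\K_k=\C$ for all $k$.
\item If $\K=\R$, put $R=\lfloor N/2\rfloor+1$. Put $\K_k=\R$ when $k=0$ or
$k=N/2$, and $\K_k=\C$ otherwise.
\end{itemize}
The matrix $F$ is invertible, and it carries $\R^N$ onto the space of vectors
$w$ satisfying $w_{-k}=\overline{w_k}$, with indices modulo $N$. Applying this
to each column of $A$, we see that in both cases
\begin{equation}\label{eq.coordinates}
\K^{N\times N}\longrightarrow \K_0^N\times\dots\times\K_{R-1}^N,
\qquad A\longmapsto(a_0,\dots,a_{R-1})
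\end{equation}
is an isomorphism of real vector spaces.

\subsection{A parametrization of the ambiguities}

\begin{definition}
A triple $(A,x,y)\in\K^{N\times N}\times\K^N\times\K^N$ is an \emph{ambiguity}
if $|FAx|=|FAy|$ and $x\neq\omega y$ for every complex number $\omega$ of
modulus one.
\end{definition}

For real $x,y$ the second condition just says that $x\neq\pm y$. Hence, for a
basis $A$ and $x\in\K^S$, the signal $Ax$ fails to be recoverable exactly when
there is an ambiguity $(A,x,y)$ with $y\in\K^T$ for some $T$.

\begin{proposition}\label{prop.cover}
Let $X,Y\subset\K^N$ be real affine subspaces. The set of ambiguities $(A,x,y)$
with $x\in X$ and $y\in Y$ is covered by
\[
\dim\K^{N\times N}-R+\dim X+\dim Y
\]
parameters.
\end{proposition}

\begin{proof}
Let $(A,x,y)$ be such an ambiguity and let $0\leq k<R$. The numbers
$a_k\cdot x$ and $a_k\cdot y$ lie in $\K_k$ and have the same modulus, so
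$a_k\cdot x=\omega_k\,(a_k\cdot y)$ for some $\omega_k\in\K_k$ of modulus one.
Write
\[
\omega_k=\epsilon_k\,\frac{1+it_k}{1-it_k},\qquad
\epsilon_k=\pm1,\quad t_k\in\R,
\]
taking $t_k=0$ when $\K_k=\R$. The vector
\begin{equation}\label{eq.z}
z_k=(1-it_k)\,x-\epsilon_k(1+it_k)\,y\in\K_k^N
\end{equation}
equals $(1-it_k)(x-\omega_ky)$. It is therefore non-zero and satisfies
$a_k\cdot z_k=0$. Choosing an index $j_k$ with $z_{k,j_k}\neq0$, we obtain
\begin{equation}\label{eq.solve}
a_{k,j_k}=-\frac{1}{z_{k,j_k}}\sum_{\ell\neq j_k}a_{k,\ell}\,z_{k,\ell}.
\end{equation}

There are finitely many possible lists $(\epsilon_k,j_k)_{0\leq k<R}$. Fix one
that occurs, and take as free parameters
\[
x\in X,\qquad y\in Y,\qquad a_{k,\ell}\in\K_k\ \ (\ell\neq j_k),\qquad
t_k\in\R\ \ (\text{when }\K_k=\C).
\]
Formulas \eqref{eq.z} and \eqref{eq.solve}, followed by the inverse of
\eqref{eq.coordinates}, express a triple $(A,x,y)$ as a rational map of these
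parameters, with real denominator $\prod_k|z_{k,j_k}|^2$. We have just seen
that every ambiguity with the given list is a value of this map at a point
where the denominator is non-zero.

It remains to count. Compared with an arbitrary point of
$\K^{N\times N}\times X\times Y$, each real row $a_k$ has lost one real entry,
while each complex row has lost one complex entry and gained the real parameter
$t_k$. So each of the $R$ rows saves exactly one parameter.
\end{proof}

\begin{example}
Let $\K=\R$ and $N=3$, so that $a_0\in\R^3$ and $a_1\in\C^3$. For $x=(1,0,0)$
and $y=(0,c,0)$ we can take $j_0=j_1=1$, and \eqref{eq.solve} reads
$a_{k,1}=\omega_k\,c\,a_{k,2}$. The nine entries of $A$ are thus functions of
eight real parameters, namely $c,t_1,a_{0,2},a_{0,3}\in\R$ and
$a_{1,2},a_{1,3}\in\C$. A relation of the kind promised by
Lemma~\ref{lem.dependence} is $|a_{0,1}a_{1,2}|^2=|a_{0,2}a_{1,1}|^2$.
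\end{example}

\section{Phase retrieval for real signals -- proof of
Theorem~\ref{thm.real}}\label{sec.real}

Here $R=\lfloor N/2\rfloor+1$. For either parity of $N$, the hypothesis of (i)
says that $2M-1<R$, and the hypothesis of (ii) says that $M<R$.

\begin{proof}[Proof of Theorem~\ref{thm.real}(i)]
Let $A$ be a basis for which the conclusion fails, so that there is an
ambiguity $(A,x,y)$ with $x\in\R^S$ and $y\in\R^T$ for some $S,T$. We have
$x\neq0$, since otherwise $FAy=0$ and so $y=0=x$. After dividing both $x$ and
$y$ by a non-zero entry $x_s$, we may assume that
\[
x\in X=\{x\in\R^S \mid x_s=1\},\qquad y\in Y=\R^T.
\]
There are finitely many choices of $S,T,s$, and for each of them
$\dim X+\dim Y=2M-1$. By Proposition~\ref{prop.cover}, the set of all such
bases $A$ is covered by $N^2-R+2M-1<N^2$ parameters. By
Lemma~\ref{lem.dependence} it lies in the zero set of a non-zero polynomial.
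\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.real}(ii)]
Fix $S$, and let $E_S\subset\R^{N\times N}\times\R^S$ be the set of pairs
$(A,x)$ such that $A$ is a basis and $Ax$ is not recoverable. Apply
Proposition~\ref{prop.cover} with $X=\R^S$ and $Y=\R^T$ for each $T$, and
forget $y$. This shows that $E_S$ is covered by $N^2-R+2M<N^2+M$ parameters. By
Lemma~\ref{lem.dependence}, a non-zero polynomial $Q_S(A,x)$ vanishes on $E_S$.

Expand $Q_S$ as a polynomial in $x$, and let $P_S(A)$ be one of its non-zero
coefficients. Let $A$ be any basis with $\prod_S P_S(A)\neq0$. For every $S$
the polynomial $Q_S(A,\cdot)$ on $\R^S$ is then non-zero, and $Ax$ is
recoverable whenever $Q_S(A,x)\neq0$.
\end{proof}

\begin{remark}
The only property of $F$ that we used is the isomorphism
\eqref{eq.coordinates}. The proof therefore applies to real signals on any
finite abelian group, such as a three-dimensional periodic grid. The conditions
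are again $2M-1<R$ and $M<R$, where $R$ is the number of characters of the
group up to complex conjugation.
\end{remark}

\section{Phase retrieval for complex signals -- proof of
Theorem~\ref{thm.complex}}

Now $R=N$, and the hypotheses of (i) and (ii) say that $4M-3<N$ and $2M-1<N$
respectively. An ambiguity remains an ambiguity when $y$ is multiplied by a
number of modulus one. We can therefore always move $y\in\C^T$ into the real
subspace
\[
Y_T=\{y\in\C^T \mid y_{\min T}\in\R\},\qquad \dim Y_T=2M-1.
\]

\begin{proof}[Proof of Theorem~\ref{thm.complex}]
(i) Given a basis $A$ and an ambiguity $(A,x,y)$ with $x\in\C^S$ and
$y\in\C^T$, divide $x$ and $y$ by a non-zero entry $x_s$ as in
Section~\ref{sec.real}, and then move $y$ into $Y_T$. The affine space
$X=\{x\in\C^S\mid x_s=1\}$ has dimension $2M-2$. By
Proposition~\ref{prop.cover}, the bases for which the conclusion fails are
covered by $2N^2-N+4M-3<2N^2$ parameters, and Lemma~\ref{lem.dependence}
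applies.

(ii) Take $X=\C^S$ and $Y=Y_T$ in Proposition~\ref{prop.cover}. The pairs
$(A,x)\in\C^{N\times N}\times\C^S$ for which $A$ is a basis and $Ax$ is not
recoverable are covered by $2N^2-N+4M-1<2N^2+2M$ parameters. Hence a non-zero
real polynomial $Q_S(A,x)$ vanishes on them. Let $P_S(A)$ be a non-zero
coefficient of its expansion in the real and imaginary parts of $x$. As in
Section~\ref{sec.real}, every basis with $\prod_SP_S(A)\neq0$ has the required
property.
\end{proof}

\section{Future directions}
The polynomials produced by Lemma~\ref{lem.dependence} are found by solving
finite linear systems. In principle this gives a sufficient test for a given
basis to satisfy Theorem~\ref{thm.real}, but the systems are far too large to
be of practical use, and it would be interesting to have an efficient test. Our
argument depends on the freedom to vary the basis, so it says nothing about the
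conjectures of \cite{BE} for the standard basis.

\end{document}
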